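\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,booktabs,hyperref}

\newcommand{\G}{\mathcal G_{n,d}}
\newcommand{\PP}{\mathcal P_{n,d}}
\newcommand{\pr}{\mathbf P}
\newcommand{\ex}{\mathbf E}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\artanh}{artanh}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Vertex isoperimetric numbers of random regular graphs]
{Asymptotically sharp bounds for the vertex isoperimetric numbers of random regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $u$-vertex isoperimetric number of a graph on $n$ vertices is the least value of $|\partial_VU|/|U|$ over nonempty sets $U$ of at most $un$ vertices, where $\partial_VU$ is the outer vertex boundary of $U$. We give an asymptotically almost sure lower bound on this number in a random $d$-regular graph, for all $d\ge3$ and $0<u<1$. It is strictly larger than the bound that Kolesnik and Wormald proved for $u=1/2$ and conjectured for $u<1/2$. We also prove an upper bound that matches it to within $o(d^{-3/2})$ as $d\to\infty$. For $u=1/2$ the value is $1-(2\log 2)/d$, less an explicit term of order $d^{-3/2}\sqrt{\log d}$. For cubic graphs a separate argument gives the lower bound $0.189$.
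\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

This paper concerns the vertex expansion of sets of linear size in random regular graphs. We improve the known lower bounds for every degree, and show that the new bounds are essentially best possible when the degree is large.

Let $G$ be a graph with vertex set $V$, where $|V|=n$. For $U\subseteq V$, write $\partial_VU$ for the set of vertices outside $U$ with a neighbour in $U$, and $\partial_EU$ for the set of edges between $U$ and $V\setminus U$. For $0<u<1$, the \emph{$u$-vertex isoperimetric number} of $G$ is
\[
i_{V,u}(G)=\min_{0<|U|\le un}|\partial_VU|/|U|.
\]
Let $\G$ be a uniformly random simple $d$-regular graph on $n$ vertices. An event holds \emph{asymptotically almost surely} (a.a.s.) if its probability tends to $1$ as $n\to\infty$ with $d$ fixed and $dn$ even. Put
\[
i_{V,u}(d)=\sup\{\ell: i_{V,u}(\G)\ge\ell\text{ a.a.s.}\}.
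\]
The edge versions $i_{E,u}$ are defined with $\partial_E$ in place of $\partial_V$. We omit $u$ when $u=1/2$.

Kolesnik and Wormald~\cite{KW} introduced numbers $A_d(u)$, for $0<u\le1/2$, which bound the expansion of sets of size asymptotic to $un$. (We recall the definition in Section~\ref{s:tight}.) Their main theorem states that, for all $d\ge3$,
\begin{equation}\label{KW}
i_V(d)\ge A_d(1/2)=1-2/d+O((\log d)/d^2).
\end{equation}
They conjectured that $i_{V,u}(d)\ge A_d(u)$ for $u<1/2$ as well.

A set $U$ splits $V$ into three parts: $U$, its boundary, and the remainder $W$. In Section~\ref{s:tight} we count only those partitions in which every boundary vertex has a neighbour in $W$ as well as in $U$. The count involves the polynomial
\[
P(x,y,z)=(x+y+z)^d-(x+z)^d-(y+z)^d+z^d.
\]
For $a,s,b\ge0$ with $a+s+b=1$, let $H(a,s,b)=-a\log a-s\log s-b\log b$, where $0\log0=0$, and define
\begin{gather}
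f=H(a,s,b)+da\log\frac ax+db\log\frac by+s\log P(x,y,z)+\frac d2(x^2+y^2-z^2+s-a-b),\label{f}\\
\Phi(a,s,b)=\inf_{x,y>0}\ \max_{z\ge0}f.\notag
\end{gather}

In Section~\ref{s:iso} we show that the largest sets are the critical ones, and so obtain the following.

\begin{thm}\label{t:main}
For $d\ge3$ and $0<u<1$,
\[
i_{V,u}(d)\ge B_d(u)=s_{d,u}/u,
\]
where $s_{d,u}$ is the smallest $s\in[0,1-u]$ with $\Phi(u,s,1-u-s)\ge0$. Moreover, $B_d(u)>A_d(u)$ for all $d\ge3$ and $0<u\le1/2$.
\end{thm}

This improves \eqref{KW} for every $d$, and proves the conjectured bound with strict inequality. Some approximate values appear in Table~\ref{table}.

In Section~\ref{s:asymp} we expand $B_d(u)$ for large $d$ and prove a matching upper bound.

\begin{thm}\label{t:asymp}
Fix $0<u<1$, and put
\[
c_0=\log(1/u),\qquad v_0=1/u-1-c_0,\qquad \gamma=\frac18\Big(1-\frac{c_0^2}{2v_0}\Big)>0.
\]
As $d\to\infty$,
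\[
B_d(u)=\frac1u\bigg(1-u-\frac{c_0}d-\frac{\sqrt{2c_0v_0\log(ed/c_0)}}{d^{3/2}}\bigg)+O(d^{-3/2-\gamma}).
\]
Moreover, there is a constant $C=C(u)$ such that, for each sufficiently large $d$, a.a.s.
\[
i_{V,u}(\G)\le B_d(u)+Cd^{-3/2-\gamma}.
\]
\end{thm}

At $u=1/2$ we have $\gamma>0.027$, so the two theorems give the following.

\begin{cor}\label{c:half}
As $d\to\infty$,
\[
i_V(d)=1-\frac{2\log2}{d}-\frac{\sqrt{8(\log2)(1-\log2)\log(ed/\log2)}}{d^{3/2}}+O(d^{-1.52}).
\]
\end{cor}

For $d=3$ and $u=1/2$ one can do better by passing to edge cuts. This is done in Section~\ref{s:cubic}.

\begin{thm}\label{t:cubic}
We have $i_V(3)\ge0.189$.
\end{thm}

\section{Background}\label{s:history}

A general account of expansion is given in~\cite{HLW}. Bollob\'as~\cite{Bol88} bounded $i_E(d)$ from below by the first moment method, and Kostochka and Melnikov~\cite{KM93} improved his bound for cubic graphs to
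\begin{equation}\label{KM}
i_E(3)\ge1/4.95.
\end{equation}
For larger $d$, Lampis~\cite{Lam} obtained improvements by counting only locally optimal sets. Manurangsi~\cite{Man} recently went further for $d=4,6,8$ by breaking ties between such sets. Lichev and Mitsche~\cite{LM} combined the first moment method with a structural analysis to bound the bisection width of random cubic graphs. The principle of restricting a first moment count to extremal configurations, used in Sections~\ref{s:tight} and~\ref{s:cubic}, comes from this line of work. For large $d$, the second-order term of the edge bisection width was found by Dembo, Montanari and Sen~\cite{DMS}.

For vertex expansion, eigenvalue methods give $i_V(d)\ge1-8/d+O(1/d^2)$; see~\cite[Section~2]{KW}. To our knowledge, \eqref{KW} has remained the best lower bound for every $d\ge4$. The cubic case is special. Pikhurko, Veith and Verbitsky~\cite{PVV} observed that the trivial relation $i_V\ge i_E/3$ can be improved for cubic graphs. An argument of this kind, recalled in Section~\ref{s:cubic}, gives $i_V\ge i_E/(1+i_E)$. With \eqref{KM} it yields $i_V(3)\ge1/5.95\approx0.168$. This exceeds both $A_3(1/2)$ and $B_3(1/2)$, and is the bound that Theorem~\ref{t:cubic} improves.

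In the other direction, D\'iaz, Diner, Serna and Serra~\cite{DDSS} gave numerical upper bounds for $d\le10$ on the vertex bisection width, which for even $n$ is the least value of $|\partial_VU|$ with $|U|=n/2$. The sets that we find in proving Theorem~\ref{t:asymp} have exactly $\lfloor un\rfloor$ vertices. Hence the expansion in Corollary~\ref{c:half} also holds for the vertex bisection width divided by $n/2$.

Our upper bound follows the strategy of Frieze~\cite{Fri} for the independence number, in which a weak second moment estimate is boosted by a concentration inequality. Coja-Oghlan and Efthymiou~\cite{CE} used this strategy with Talagrand's inequality, as we do.

\section{Model and tools}\label{s:model}

We calculate in the pairing model $\PP$. This is a uniformly random perfect matching of $dn$ points, grouped into $n$ cells of size $d$, with the cells regarded as the vertices of a multigraph. A graph property that holds a.a.s.\ in $\PP$ also holds a.a.s.\ in $\G$, and $\G$ is a.a.s.\ connected for $d\ge3$; see~\cite{Wor99}. We write $M(l)$ for the number of perfect matchings of $l$ points. Thus $M(l)=\Theta((l/e)^{l/2})$ for even $l$, and $\sum_lM(l)X^l/l!=e^{X^2/2}$.

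We use two further results. The first is the \emph{small sets property}~\cite[Theorem~4.16]{HLW}: for $d\ge3$ and $r<d-2$ there is a $\delta>0$ such that a.a.s.\ $i_{V,\delta}(\G)\ge r$.

The second is Talagrand's inequality for a uniformly random permutation $\sigma$ of a finite set~\cite[Theorem~5.1]{Tal}. For any nonempty set $\mathcal A$ of permutations,
\[
\pr(\mathcal A)\,\ex\, e^{d_T(\sigma,\mathcal A)^2/16}\le1,\qquad\text{where}\quad
d_T(\sigma,\mathcal A)=\sup_{\|\alpha\|_2\le1}\ \min_{\tau\in\mathcal A}\sum_{i:\,\sigma(i)\ne\tau(i)}\alpha_i.
\]
Suppose that each $\sigma$ in a set $\mathcal B$ has a set $J$ of at most $\ell$ positions such that every $\tau\in\mathcal A$ differs from $\sigma$ in at least $k$ positions of $J$. Taking $\alpha$ constant on $J$ and zero elsewhere, we obtain
\begin{equation}\label{tal}
\pr(\mathcal A)\pr(\mathcal B)\le e^{-k^2/(16\ell)}.
\end{equation}

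\section{A first moment bound for tight partitions}\label{s:tight}

For $X\subseteq V$, let $X^\perp=V\setminus(X\cup\partial_VX)$. Call an ordered partition $(U,S,W)$ of $V$, with empty parts allowed, \emph{tight} if $W=U^\perp$ and $U=W^\perp$. Equivalently, no edge joins $U$ to $W$, and each vertex of $S$ has neighbours in both $U$ and $W$. The \emph{profile} of the partition is $(a,s,b)=(|U|,|S|,|W|)/n$, a point of the simplex $\Sigma=\{a,s,b\ge0:\ a+s+b=1\}$.

The map $X\mapsto X^\perp$ reverses inclusions and satisfies $X\subseteq X^{\perp\perp}$, so $X^{\perp\perp\perp}=X^\perp$. Hence every $X$ determines a tight partition, with $U=X^\perp$ and $W=X^{\perp\perp}$.

\begin{lem}\label{l:chain}
In a $d$-regular graph, every tight partition begins a sequence of tight partitions ending at $(\emptyset,\emptyset,V)$, along which $b$ is nondecreasing and consecutive profiles differ by $O(1/n)$.
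\end{lem}

\begin{proof}
Start with $X=W$ and add vertices to $X$ one at a time. At each step $X^\perp$ loses at most $d+1$ vertices, and so $X^{\perp\perp}$ gains at most $(d+1)^2$.
\end{proof}

Since $zP_z\le dP$, the maximum over $z$ in the definition of $\Phi$ is attained in $[0,1]$. For fixed $x$ and $y$, this maximum is therefore continuous on $\Sigma$. It follows that $\Phi:\Sigma\to[-\infty,\infty)$ is upper semicontinuous.

\begin{lem}\label{l:first}
Suppose that $\Phi<0$ on a compact set $\Gamma\subseteq\Sigma$. Then, for some $\eta>0$, a.a.s.\ no tight partition of $\G$ has its profile within distance $\eta$ of $\Gamma$.
\end{lem}

\begin{proof}
Fix a partition $(U,S,W)$ of the cells with profile $(a,s,b)$. We count the pairings for which it is tight. Label each point of $S$ by the part containing its partner. The number of admissible labellings with $i$, $j$ and $l$ labels $U$, $W$ and $S$, respectively, is the coefficient $C_{ijl}$ of $x^iy^jz^l$ in $P^{sn}$.

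Let $x,y>0$ and $\omega=\sqrt{dn}$. Given the labelling, the number of ways to pair the points of $U$ is
\[
\frac{(dan)!\,M(dan-i)}{(dan-i)!}\le(dan)!\,e^{dnx^2/2}(x\omega)^{i-dan},
\]
and similarly for $W$. The $l$ remaining points of $S$ can be paired in
\[
M(l)=O\big((z_l\omega)^le^{-dnz_l^2/2}\big)
\]
ways, where $z_l=\sqrt{l/(dn)}$. As in~\cite{KW}, we bound coefficients by evaluating the polynomial:
\[
\sum_{i,j}C_{ijl}(x\omega)^i(y\omega)^j(z_l\omega)^l\le\omega^{dsn}P(x,y,z_l)^{sn}.
\]
Now sum over $l$, multiply by the number of partitions with the given profile, and divide by $M(dn)$. By Stirling's formula, the expected number of tight partitions with this profile is at most $n^{O(1)}\exp(n\max_zf)$. The polynomial factor does not depend on $x$, $y$ or the profile, so the expectation is at most $n^{O(1)}e^{n\Phi(a,s,b)}$.

By upper semicontinuity and compactness, there is an $\eta>0$ with $\Phi\le-\eta$ at all points within distance $\eta$ of $\Gamma$. A union bound over the $O(n^2)$ profiles completes the proof.
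\end{proof}

The sequence in Lemma~\ref{l:chain} that begins at $(V,\emptyset,\emptyset)$ passes within $O(1/n)$ of the segment $a=u$. By Lemma~\ref{l:first}, $\Phi$ cannot be negative on all of this segment, so $s_{d,u}$ exists. Let $h(t)=-t\log t-(1-t)\log(1-t)$. Taking $x^2=u$ and $y^2=1-u$ gives
\begin{equation}\label{s0}
\Phi(u,0,1-u)\le(1-d/2)h(u)<0,
\end{equation}
and so $s_{d,u}>0$.

We next record two concavity properties. Fix $x>0$, and for $t\ge0$ put
\[
Q_m(t)=(x+t)^m-t^m,\qquad \mu_m(t)=\frac{mx(x+t)^{m-1}}{Q_m(t)}.
\]
Note that $Q_m'=mQ_{m-1}$ and $P=Q_d(y+z)-Q_d(z)$.

\begin{lem}\label{l:concave}
\begin{itemize}
\item[(a)] For $m\ge2$ we have $\mu_m\ge1$ and
\[
1-\frac{Q_mQ_m''}{(Q_m')^2}\ge\frac1{m-2+\mu_m}.
\]
In particular, $\log Q_m$ is concave.
\item[(b)] Let $y>0$, $z\ge0$ and $D=d-2+xP_x/P$. Then the derivatives at $(y,z)$ along any line in the $(y,z)$-plane satisfy
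\[
(\log P)''\le-\big((\log P)'\big)^2/D.
\]
\end{itemize}
\end{lem}

\begin{proof}
Let $\tau=t/(x+t)$. Then $1/\mu_m$ is the average of $1,\tau,\dots,\tau^{m-1}$, so $\mu_m\ge\mu_{m-1}\ge1$. Since $\tau^i+\tau^{m-2-i}\le1+\tau^{m-2}$ for $0\le i\le m-2$, we also have $\mu_{m-1}(1+\tau^{m-2})\ge2$. Hence
\[
\mu_m+\mu_{m-1}^2\tau^{m-2}\ge2.
\]
The identity $Q_{m-1}^2-Q_mQ_{m-2}=x^2(t(x+t))^{m-2}$ gives
\[
1-\frac{Q_mQ_m''}{(Q_m')^2}=\frac1m\Big(1+\frac{\mu_{m-1}^2\tau^{m-2}}{m-1}\Big).
\]
On multiplying by $m-2+\mu_m\ge m-1$, we get at least $(m-2+\mu_m+\mu_{m-1}^2\tau^{m-2})/m\ge1$. This proves (a).

For (b), write $Q=Q_d$, $w=y+z$ and $R=(Q')^2/Q''$. By (a) with $m=d-1$,
\[
R'=Q'\Big(2-\frac{Q'Q'''}{(Q'')^2}\Big)\ge Q'\Big(1+\frac1{d-3+\mu_{d-1}}\Big).
\]
Under the probability measure $Q'(t)\,{\rm d}t/P$ on $[z,w]$, the mean of $\mu_{d-1}$ is $xP_x/P$. So Jensen's inequality gives
\[
R(w)-R(z)\ge PD/(D-1).
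\]
Along a line on which $w$ and $z$ change at rates $\dot w$ and $\dot z$, we have
\[
P'=Q'(w)\dot w-Q'(z)\dot z,\qquad P''=Q''(w)\dot w^2-Q''(z)\dot z^2.
\]
Acz\'el's inequality $(\alpha_1^2-\alpha_2^2)(\beta_1^2-\beta_2^2)\le(\alpha_1\beta_1-\alpha_2\beta_2)^2$ holds for all real numbers, since the difference of the two sides is $(\alpha_1\beta_2-\alpha_2\beta_1)^2$. It gives $(R(w)-R(z))P''\le(P')^2$. Hence $PP''\le(1-1/D)(P')^2$, which is (b).
\end{proof}

We now recall the definition of $A_d(u)$ from~\cite[Section~4]{KW}, where the variable called $y$ is our $dp$. For $0<u\le1/2$ and $0<p<u(1-u)$, put
\begin{equation}\label{KWpar}
x=\sqrt{u-p},\qquad w=\sqrt{1-u-p},\qquad s=\frac{p\,Q_d(w)}{x(x+w)^{d-1}},\qquad b=1-u-s
\end{equation}
and
\[
F(p)=H(u,s,b)+du\log(u/x)+db\log w+s\log Q_d(w).
\]
It is shown there that $s=s(p)$ increases continuously from $0$ to $(1-u)(1-(1-u)^d)$, and that $F$ has a unique zero $\bar p$, with $F<0$ on $(0,\bar p)$. By definition, $A_d(u)=s(\bar p)/u$.

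\begin{prop}\label{p:compare}
For $d\ge3$ and $0<u\le1/2$, we have $B_d(u)>A_d(u)$.
\end{prop}

\begin{proof}
Let $0<p\le\bar p$. Take $x,w,s,b$ as in \eqref{KWpar}, and set $a=u$ and $y=b/w$. Replacing $P$ by $Q_d(y+z)$ in \eqref{f} strictly increases $f$. By Lemma~\ref{l:concave}(a), the resulting function is concave in $z$. At $z=w-y$ its derivative is
\[
\frac{d(s-p)}w-d\Big(w-\frac bw\Big)=0,
\]
and its value is $F(p)$, since $x^2+y^2-z^2+s-u-b=0$ there. Hence $\Phi(u,s,b)<F(p)\le0$. Together with \eqref{s0}, this shows that $\Phi(u,s,1-u-s)<0$ for all $0\le s\le uA_d(u)$.
\end{proof}

The values of $B_d(1/2)$ in Table~\ref{table} come from solving $f=f_x=f_y=f_z=0$ numerically. They are illustrative, and no proof depends on them.

\begin{table}[h]\footnotesize
\centering
\caption{Approximate values of the lower bounds on $i_V(d)$ given by \eqref{KW} and by Theorem~\ref{t:main}. For $d=3$, Theorem~\ref{t:cubic} gives $0.189$.}
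\label{table}
\begin{tabular}{c|cccccccccc}
\toprule
$d$&3&4&5&6&7&8&10&25&50&100\\
\hline
$A_d(1/2)$&0.144&0.290&0.409&0.502&0.575&0.632&0.714&0.901&0.955&0.979\\
$B_d(1/2)$&0.152&0.301&0.421&0.514&0.587&0.644&0.725&0.910&0.960&0.982\\
\bottomrule
\end{tabular}
\end{table}

\section{Lower bounds for $i_{V,u}(d)$}\label{s:iso}

The definition of $B_d(u)$ involves only profiles with $a=u$. To handle smaller sets, we study $\Phi$ along lines on which $s/a$ is constant.

It is convenient to drop the condition $a+s+b=1$. For $N=a+s+b>0$, we add the term $-(d/2-1)N\log N$ to \eqref{f}. Multiplying $(a,s,b)$ by $t$ and $(x,y,z)$ by $\sqrt t$ then multiplies $f$ by $t$. Thus $\Phi(ta,ts,tb)=t\Phi(a,s,b)$.

\begin{prop}\label{p:ray}
Fix $a$ and $s$ with $0<s\le(d-2)a$, and let $\varphi(b)=\Phi(a,s,b)$. If $0\le b_1<b_2<b_3$, then $\varphi(b_2)\ge\min\{\varphi(b_1),\varphi(b_3)\}$.
\end{prop}

\begin{proof}
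Since $y$ divides $P$, letting $y\to0$ shows that $\varphi(b)=-\infty$ for $b<s/d$. On the other hand $P(x,y,1)\ge xy$, so
\[
\max_zf\ge C(a,s,b)-(da-s)\log x-(db-s)\log y+d(x^2+y^2)/2.
\]
Hence $\varphi$ is finite for $b\ge s/d$, and the infimum over $x$ and $y$ is attained when $b>s/d$. Also, $\varphi$ is the sum of a continuous function and an infimum of affine functions of $b$. It is therefore continuous on $[s/d,\infty)$.

If the proposition fails, then $\varphi$ has a local minimum at some $b_*>s/d$. By scaling, we may assume that $a+s+b_*=1$. Fix $x$ at its value in a minimising pair for $b_*$, and put $\psi(b)=\min_y\max_zf$. Then $\psi\ge\varphi$, with equality at $b_*$, so $\psi$ also has a local minimum at $b_*$. We obtain a contradiction by showing that $\psi''(b_*)<0$.

Let
\[
L(y)=\max_{z\ge0}\Big(\frac sd\log P(x,y,z)-\frac{z^2}2\Big).
\]
The function being maximised has positive derivative at $z=0$, and second derivative at most $-1$ by Lemma~\ref{l:concave}(b). So the maximiser $z=z(y)$ is unique, positive and smooth. At this point, put
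\[
p=\frac{sxP_x}{dP},\qquad q=\frac{syP_y}{dP}=yL'(y).
\]
Stationarity in $z$ and Euler's identity give $z^2=szP_z/(dP)=s-p-q$.

The part of $\max_zf$ that depends on $y$ is $d(L(y)+y^2/2-b\log y)$. As $P$ has nonnegative coefficients, $L$ is convex in $\log y$. So the minimising $y$ is determined by $b=y^2+q$, and is a smooth function of $b$, with
\[
y\frac{{\rm d}b}{{\rm d}y}=2y^2+q+y^2L''(y)>0.
\]
It follows that $\psi$ is smooth near $b_*$, and
\begin{equation}\label{psi1}
\psi'(b)=(d-1)\log b-(d/2-1)\log N-d\log y.
\end{equation}

From now on we evaluate at $b=b_*$, where $N=1$. Put $k=1-2/d$ and $K=k(1-b)$. Since $\psi'(b)=0$, we have $y^2=b^{1+k}$, and so $q=b(1-b^k)$. Differentiating \eqref{psi1} gives
\begin{equation}\label{psi2}
\frac{\psi''(b)}d=\frac{1+K}{2b}-\frac1{2b-q+y^2L''(y)}.
\end{equation}

To bound $L''$, let $\dot z={\rm d}z/{\rm d}y$ and apply Lemma~\ref{l:concave}(b) in the direction $(1,\dot z)$. Here $D=d-2+dp/s$. With the Cauchy--Schwarz inequality, we get
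\[
L''(y)\le-\frac d{sD}\Big(\frac qy+z\dot z\Big)^2-\dot z^2\le-\frac{(q/y)^2}{sD/d+z^2}.
\]
The hypothesis $s\le(d-2)a$ is equivalent to $s(d-1)/d\le K$. Thus
\[
0<sD/d+z^2=2s(d-1)/d-q\le2K-q,
\]
and so
\[
0<2b-q+y^2L''(y)\le2b-\frac{2Kq}{2K-q}.
\]
By \eqref{psi2}, it suffices to show that the right-hand side is less than $2b/(1+K)$. This is equivalent to $q(1+b)>K(2b-q)$, that is, to
\[
\frac{1-b^k}{1+b^k}>k\,\frac{1-b}{1+b}.
\]
With $b=e^{-2t}$, this reads $\tanh kt>k\tanh t$. It holds because $0<k<1$ and $\tanh$ is strictly concave on $[0,\infty)$.
\end{proof}

The next lemma shows that the restriction on $s/a$ costs nothing.

\begin{lem}\label{l:trees}
For $d\ge3$ and $0<u<1$, we have $i_{V,u}(d)<d-2$.
\end{lem}

\begin{proof}
Let $G$ be connected and $d$-regular, and fix an integer $\ell\ge1$. From a rooted spanning tree, repeatedly cut off a minimal branch with at least $\ell$ vertices. This partitions $V$ into at most $n/\ell+1$ connected pieces, each of size at most $d\ell$. At most $(d-2)|X|+2$ edges leave a piece $X$.

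Form $U$ by including each piece independently with probability $u/2$. By Chebyshev's inequality, with probability $1-o(1)$ we have $|U|\sim un/2$ and
\[
|\partial_EU|\le(u/2)(1-u/2)(d-2+2/\ell)n+o(n).
\]
Since $|\partial_VU|\le|\partial_EU|$ and $\ell$ is arbitrary, $i_{V,u}(d)\le(1-u/2)(d-2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Fix $0<r<\min\{B_d(u),d-2\}$, and let $\delta\in(0,u)$ be given by the small sets property. Consider the following compact subsets of $\Sigma$:
\[
\Gamma_0=\{a=u,\ s\le ru\},\qquad\Gamma_+=\{s=ra,\ a\ge u\},\qquad\Gamma_-=\{s=ra,\ \delta\le a\le u\}.
\]
By the definition of $B_d(u)$, we have $\Phi<0$ on $\Gamma_0$. In particular, $\Phi(u,ru,b_0)<0$, where $b_0=1-u-ru$. The points of $\Gamma_+$ are positive multiples of points $(u,ru,b)$ with $b\le b_0$, and those of $\Gamma_-$ are multiples of such points with $b\ge b_0$. By Proposition~\ref{p:ray}, $\Phi$ is negative on all of $\Gamma_+$ or on all of $\Gamma_-$.

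In any $d$-regular graph, the sequence in Lemma~\ref{l:chain} that begins at $(V,\emptyset,\emptyset)$ starts inside the region $\{a>u,\ s<ra\}$ and ends outside it. It must therefore pass within $O(1/n)$ of $\Gamma_0\cup\Gamma_+$. By Lemma~\ref{l:first}, $\Phi$ is not negative on all of $\Gamma_+$. Hence $\Phi<0$ on $\Gamma_-$.

Now suppose that $G$ satisfies $i_{V,\delta}(G)\ge r$, but has a set $U_0$ with $|U_0|\le un$ and $|\partial_VU_0|<r|U_0|$. The tight partition $(U_0^{\perp\perp},S,U_0^\perp)$ has $U_0^{\perp\perp}\supseteq U_0$ and $S\subseteq\partial_VU_0$. So its profile satisfies $s<ra$ and $b\ge b_0$.

Follow the sequence in Lemma~\ref{l:chain} from this partition, and consider the last term with $s<ra$. It is not the final term, which has $a=s=0$, so it satisfies $s=ra-O(1/n)$. It has $b\ge b_0$ by monotonicity, and $a>\delta$ because $i_{V,\delta}(G)\ge r$. Its profile is thus within $O(1/n)$ of $\Gamma_-$. By Lemma~\ref{l:first}, a.a.s.\ $\G$ has no such partition.

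We conclude that $i_{V,u}(d)\ge\min\{B_d(u),d-2\}$. By Lemma~\ref{l:trees}, the minimum is $B_d(u)$. The last assertion of the theorem is Proposition~\ref{p:compare}.
\end{proof}

\section{Asymptotics of $i_{V,u}(d)$}\label{s:asymp}

In this section $u$ is fixed, $d$ is large, and $n$ is large in terms of $d$. Implied constants depend only on $u$. Put $\eps=\sqrt{(\log d)/d}$, and for $c_0\le c\le2/u$ define
\begin{gather*}
v(c)=e^c-1-c,\qquad\sigma^2=e^{-2c}v(c),\qquad\cE=\frac cd\log\frac{ed}c,\\
\theta=\sqrt{2\cE}/\sigma,\qquad\zeta(c)=e^{-c}+\theta\sigma^2.
\end{gather*}
Then $\theta=\Theta(\eps)$ and $h(c/d)=\cE+O(d^{-2})$. As we shall see, $\zeta(c)n$ is roughly the largest size of $W^\perp$ over sets $W$ of size $cn/d$.

We have $\zeta(c_0)=u+\Theta(\eps)$ and $\zeta'(c)=-e^{-c}+O(\eps)$. So there is a unique $c_*\in[c_0,2/u]$ with $\zeta(c_*)=u$, and
\begin{equation}\label{cstar}
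c_*=c_0+\sqrt{2c_0v_0\log(ed/c_0)/d}+O(\eps^2).
\end{equation}

We begin with the lower bound.

\begin{prop}\label{p:lower}
We have $uB_d(u)\ge1-u-c_*/d-O(\eps^2/d)$.
\end{prop}

\begin{proof}
Let $s,b>0$ with $u+s+b=1$, and put $c=db$. We first show that, for all $\lambda,\alpha>0$,
\begin{equation}\label{chern}
\begin{split}
\Phi(u,s,b)\le{}&h(b)-\alpha u+\lambda-c-c\log\frac\lambda c+\log\big(1+(e^\alpha-1)e^{-\lambda}\big)\\
&+\frac1{2d}\Big(|\lambda-c|+\frac{e^\alpha-1}\lambda\Big)^2.
\end{split}
\end{equation}
Take $y=\lambda/d$, and let $g(t)=s\log((t+y)^d-t^d)-dt^2/2$. This function is concave by Lemma~\ref{l:concave}(a). Let $w>0$ maximise $g(t)+du\log t$, and take $x=u/w$. Then $w$ also maximises $g(t)+dxt$. For $t=x+z$ we have $P\le(t+y)^d-t^d$ and $x^2-z^2=2xt-t^2$. Hence, with $T=w+y$,
\[
\Phi\le H(u,s,b)-c\log\frac\lambda c+u\log w^d+s\log(T^d-w^d)+\frac d2(y^2-w^2+1-2b).
\]
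By concavity of the logarithm,
\[
u\log\frac{e^\alpha w^d}u+s\log\frac{T^d-w^d}s\le(1-b)\log\frac{T^d+(e^\alpha-1)w^d}{1-b}.
\]
Using $(w/T)^d\le e^{-\lambda/T}$ and $\log T\le T-1$, we obtain
\[
\Phi\le h(b)-\alpha u-c\log\frac\lambda c+\log\big(1+(e^\alpha-1)e^{-\lambda/T}\big)+(\lambda-c)T-\frac d2(T-1)^2.
\]
The function $T\mapsto e^{-\lambda/T}$ has derivative between $0$ and $1/\lambda$. Comparing with $T=1$ and maximising the resulting quadratic in $|T-1|$ gives \eqref{chern}.

If $c\ge2/u$, take $\lambda=c$ and $\alpha=2/u$. Then $\Phi\le2\log2-2+O(1/d)<0$.

If $c_*\le c\le2/u$, take $\alpha=\theta$ and $\lambda=c(1+\theta e^{-c})$. Then
\begin{align*}
\lambda-c-c\log(\lambda/c)&=\theta^2ce^{-2c}/2+O(\eps^3),\\
\log\big(1+(e^\theta-1)e^{-\lambda}\big)&=\theta e^{-c}+\theta^2(e^{-c}-e^{-2c})/2-\theta^2ce^{-2c}+O(\eps^3).
\end{align*}
Since $\cE=\theta^2\sigma^2/2$, it follows that
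\[
\Phi\le\cE-\theta(u-e^{-c})+\theta^2\sigma^2/2+O(\eps^3)=\theta(\zeta(c)-u)+O(\eps^3).
\]
This is negative once $c\ge c_*+C\eps^2$, for a suitable constant $C$. Together with \eqref{s0}, this proves the proposition.
\end{proof}

For the upper bound we work in $\PP$. Fix $c\in[c_0,c_*]$ and let $m=\lfloor cn/d\rfloor$. We ignore the rounding, which changes the exponents below by $o(n)$. Call a set $W$ of $m$ cells \emph{good} if
\[
|W^\perp|\ge(\zeta(c)-4\eps^2)n.
\]

\begin{lem}\label{l:prob}
Let $W_1,W_2$ be sets of $m$ cells with $|W_1\cap W_2|=\rho m$, and put $\kappa=v(\rho c)/v(c)$. Then, uniformly in $\rho\in[0,1]$,
\begin{itemize}
\item[(a)] $\pr(W_1\text{ is good})\ge\exp\big(-n\cE-O(n\eps^3)\big)$;
\item[(b)] $\pr(W_1\text{ and }W_2\text{ are good})\le\exp\big(-2n\cE/(1+\kappa)+O(n\eps^3)\big)$.
\end{itemize}
\end{lem}

\begin{proof}
We first pass to a model in which each point of $W_1\cup W_2$ throws a ball into an independent, uniformly random cell. Let $Z_i$ be the number of cells receiving no ball from $W_i$.

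Go through these points in order, exposing the partner of each one that is not yet paired. There are at most $2cn$ steps, and at least $(d-4c)n$ partners are available at each. So the cell of the partner is within total variation distance $O(1/d)$ of uniform, and we couple it optimally with the cell of the ball. A point that is already paired throws its ball independently.

Call an exposure \emph{exceptional} if the two cells differ or the partner lies in $W_1\cup W_2$. Given the past, this has probability $O(1/d)$. Hence the probability of at least $\eps^2n$ exceptional exposures is at most
\[
\big(O(1)/\log d\big)^{\eps^2n}\le e^{-3n\cE}.
\]
Otherwise, all but $2\eps^2n$ of the points have their ball and their partner in the same cell. As $m\le\eps^2n$, we then have $\big||W_i^\perp|-Z_i\big|\le3\eps^2n$ for $i=1,2$. It thus suffices to prove (a) for the event $Z_1\ge(\zeta(c)-\eps^2)n$, and (b) for the event $Z_1+Z_2\ge2(\zeta(c)-7\eps^2)n$.

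The numbers of balls from $W_1$ in the $n$ cells are distributed as independent samples from the Poisson law $\pi$ of mean $c$, conditioned on their sum being $dm$. Define
\[
\xi(j)=\mathbf 1_{j=0}-e^{-c}+e^{-c}(j-c).
\]
If $N$ has law $\pi$, then
\[
\ex\,\xi(N)=\ex\,N\xi(N)=0,\qquad\ex\,\xi(N)^2=\pi(0)\xi(0)=\sigma^2.
\]

For (a), let $\nu(j)=\pi(j)(1+\theta\xi(j))$. Since $\xi\ge-1$, this is a probability distribution. It has mean $c$ and $\nu(0)=\zeta(c)$, and
\[
\sum_j\nu(j)\log\frac{\nu(j)}{\pi(j)}=\frac{\theta^2\sigma^2}2+O(\theta^3)=\cE+O(\eps^3).
\]
Take $n$ independent samples from $\nu$. By the local central limit theorem, their sum is $dm$ with probability of order $n^{-1/2}$. By Chebyshev's inequality, the sample averages of $\mathbf 1_{j=0}$ and $\log(\nu/\pi)$ are within $\eps^3$ of their means, except with probability $o(n^{-1/2})$. So all three events hold with probability of order $n^{-1/2}$. Changing measure, they hold for samples from $\pi$ with probability at least $\exp(-n\cE-O(n\eps^3))$. Conditioning on the sum only increases this probability, and (a) follows.

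For (b), let $N',N_1',N_2'$ be independent Poisson variables with means $\rho c$, $(1-\rho)c$ and $(1-\rho)c$. They represent the balls that a cell receives from $W_1\cap W_2$, $W_1\setminus W_2$ and $W_2\setminus W_1$. Put $N_i=N'+N_i'$. The covariance of $\xi(N_1)$ and $\xi(N_2)$ is
\[
e^{-(2-\rho)c}-e^{-2c}-2\rho ce^{-2c}+\rho ce^{-2c}=\kappa\sigma^2.
\]
So, for $\alpha=\theta/(1+\kappa)$,
\[
\log\ex\,e^{\alpha(\xi(N_1)+\xi(N_2))}=\alpha^2\sigma^2(1+\kappa)+O(\eps^3).
\]
Take independent copies of these variables for the $n$ cells. Conditioning on the three totals costs a factor polynomial in $n$. Given the totals, the sum of $\xi(N_i)$ over the cells is $Z_i-ne^{-c}$. By Markov's inequality, the logarithm of the required probability, divided by $n$, is at most
\[
-2\alpha\theta\sigma^2+\alpha^2\sigma^2(1+\kappa)+O(\eps^3)=-\frac{2\cE}{1+\kappa}+O(\eps^3).\qedhere
\]
\end{proof}

\begin{lem}\label{l:second}
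A good set exists with probability at least $\exp(-O(nd^{-1-2\gamma}))$.
\end{lem}

\begin{proof}
Let $X$ count the good sets. Since $\pr(X>0)\ge(\ex X)^2/\ex X^2$, we bound $\ex X^2/(\ex X)^2$. Put $b=c/d$. Two independent uniform $m$-sets share exactly $j=\rho m$ cells with probability at most
\[
\binom mj^2\Big/\binom nj\le\exp\big(n(2bh(\rho)-\rho\cE+O(\eps^3))\big),
\]
where we used $h(\rho b)\ge\rho h(b)$. By Lemma~\ref{l:prob},
\begin{equation}\label{ratio}
\frac1n\log\frac{\ex X^2}{(\ex X)^2}\le\max_{0\le\rho\le1}\Big\{2bh(\rho)-\cE\Big(\rho-\frac{2\kappa}{1+\kappa}\Big)\Big\}+O(\eps^3).
\end{equation}

Let $\beta=1-c^2/(2v(c))\in(0,1)$. The power series of $v$ gives $\kappa\le(1-\beta)\rho^2+\beta\rho^3$. The function $2t/(1+t)$ has derivative at least $1/2$ on $[0,1]$. Comparing its values at $\kappa$ and $\rho^2$, we find that
\[
\rho-\frac{2\kappa}{1+\kappa}\ge\frac{\rho(1-\rho)^2}{1+\rho^2}+\frac{\beta\rho^2(1-\rho)}2\ge\frac\beta2\rho(1-\rho).
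\]
So, with $\Lambda=\log(ed/c)$, the expression in braces in \eqref{ratio} is at most
\[
2b\big(h(\rho)-\beta\rho(1-\rho)\Lambda/4\big).
\]
This bound is symmetric about $\rho=1/2$, so we may assume that $\rho\le1/2$. Put $\tau=e^{-\beta(1-\rho)\Lambda/4}$. Since $h(\rho)\le\rho\log(e/\rho)$, the bound is at most $2b\rho\log(e\tau/\rho)\le2b\tau$. It can be positive only if $\rho\le e\tau=O(d^{-\beta/8})$. In that case $\rho\Lambda=O(1)$, and so $\tau=O(d^{-\beta/4})$.

Finally, $\beta=8\gamma+O(\eps)$ by \eqref{cstar}, so $d^{-\beta/4}=O(d^{-2\gamma})$. As $\gamma<1/8$, we also have $\eps^3=O(d^{-1-2\gamma})$. Thus \eqref{ratio} is at most $O(d^{-1-2\gamma})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:asymp}]
Let $Y=\max_{|W|=m}|W^\perp|$ and $t=(\zeta(c)-4\eps^2)n$. Generate the pairing by listing the $dn$ points in a uniformly random order and pairing positions $2i-1$ and $2i$. We apply \eqref{tal} to $\mathcal B=\{Y\ge t\}$ and $\mathcal A=\{Y\le t-2k\}$.

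Given an ordering in $\mathcal B$, choose a good set $W$, and let $J$ consist of the positions of the pairs that meet $W$. Then $|J|\le2cn$. If another ordering differs from it in $j$ positions of $J$, then at most $2j$ points of $W$ have new partners, and $|W^\perp|$ falls by at most $2j$. So $j\ge k$ for every ordering in $\mathcal A$. By \eqref{tal} and Lemma~\ref{l:second},
\[
\pr(Y\le t-2k)\le\exp\Big(-\frac{k^2}{32cn}+O(nd^{-1-2\gamma})\Big).
\]
This tends to $0$ when $k$ is a large constant multiple of $nd^{-1/2-\gamma}$. Hence a.a.s.
\[
Y\ge\big(\zeta(c)-O(d^{-1/2-\gamma})\big)n,
\]
with an implied constant that does not depend on $c\in[c_0,c_*]$.

Now take $c=c_*-C'd^{-1/2-\gamma}$, with $C'$ a sufficiently large constant. Then $c\ge c_0$ for large $d$, and a.a.s.\ $Y\ge un$. The same therefore holds in $\G$. Choose $W$ attaining $Y$, and $U\subseteq W^\perp$ with $|U|=\lfloor un\rfloor$. Then $W$ is disjoint from $U\cup\partial_VU$, so $|\partial_VU|\le n-|U|-m$. Thus, a.a.s.,
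\[
i_{V,u}(\G)\le\frac{1-u-c_*/d}u+O(d^{-3/2-\gamma}).
\]
By Theorem~\ref{t:main}, $B_d(u)$ satisfies the same upper bound. Proposition~\ref{p:lower} and \eqref{cstar} now give both assertions.
\end{proof}

\section{A note on cubic graphs}\label{s:cubic}

In a cubic graph, a vertex boundary gives an edge cut of no greater size (compare~\cite{PVV}). Given $U$, let $S=\partial_VU$, and form $X$ by adding to $U$ each vertex of $S$ with at least two neighbours in $U$. Each vertex of $S\cap X$ sends at most one edge out of $X$, and each vertex of $S\setminus X$ receives exactly one edge from $U$. Hence
\begin{equation}\label{cut}
U\subseteq X\subseteq U\cup S,\qquad|\partial_EX|\le|S|.
\end{equation}
If $|U|\le n/2$, both sides of this cut have at least $|U|-|S|$ vertices. This gives the inequality $i_V\ge i_E/(1+i_E)$ mentioned in Section~\ref{s:history}. To do better, we improve the cut locally before counting.

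\begin{proof}[Proof of Theorem~\ref{t:cubic}]
Let $y_0=0.0945$. By \eqref{KM}, we may assume that $i_E(G)>2y_0$. Suppose that $|U|\le n/2$ and $|\partial_VU|<2y_0|U|$, and take $X$ as in \eqref{cut}. Then $|\partial_EX|<2y_0|X|$, which forces $|X|>n/2$. Hence $|\partial_EX|\le y_0n$ and
\[
\big||X|-n/2\big|+|\partial_EX|\le2y_0n.
\]
While some vertex has at least two neighbours across the cut, move it to the other side. Each move changes $|X|$ by $1$ and reduces $|\partial_EX|$ by at least $1$, so both inequalities are preserved. We end with a cut whose edges form a matching. If it has $yn$ edges and its smaller side has $wn$ vertices, then
\begin{equation}\label{region}
0\le y\le y_0,\qquad0.311+y\le w\le1/2.
\end{equation}

The expected number of such cuts in $\mathcal P_{n,3}$ is at most
\[
\binom n{wn}\binom{wn}{yn}\binom{n-wn}{yn}\frac{9^{yn}(yn)!\,M(3wn-yn)M(3n-3wn-yn)}{M(3n)}\le n^{O(1)}e^{ng(w,y)},
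\]
where
\begin{align*}
g(w,y)={}&y\log(9/y)-(w-y)\log(w-y)-(1-w-y)\log(1-w-y)\\
&+\tfrac12\big((3w-y)\log(3w-y)+(3-3w-y)\log(3-3w-y)-3\log3\big).
\end{align*}
We have
\[
\frac{\partial g}{\partial w}=2\artanh\frac{1-2w}{1-2y}-3\artanh\frac{1-2w}{1-2y/3}.
\]
On \eqref{region}, both arguments lie in $[0,0.378]$, where $t\le\artanh t\le1.06t$. Since $1-2y\ge0.811$, it follows that $-2\le\partial g/\partial w\le0$. So the maximum of $g$ on \eqref{region} is attained on the line $w=0.311+y$. On that line, for $y>0$,
\[
\frac{\partial g}{\partial y}=\log\frac{9(w-y)(1-w-y)}{y\sqrt{(3w-y)(3-3w-y)}}\ge\log\frac{9\cdot0.311\cdot0.5}{0.0945\cdot1.5}>2.
\]
Thus $g$ increases along the line, and its maximum on \eqref{region} is $g(0.4055,0.0945)$. Direct evaluation shows that this is less than $-0.0003$. Summing over the $O(n^2)$ choices of $w$ and $y$, we see that a.a.s.\ there is no such cut. Hence $i_V(3)\ge2y_0=0.189$.
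\end{proof}

\end{document}
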